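\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Hyp}{{\mathcal H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Deformation classes of hyperbolic hypersurfaces\\ in real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed connected hypersurfaces of $\R P^n$ whose second fundamental form is nowhere degenerate. Arnold conjectured that each of them can be deformed, within this class, to a quadric. We show that this is false in every odd dimension $n\ge5$. For $n=7,11,15,\dots$ there are infinitely many deformation classes, and the Betti numbers are unbounded. Moreover, as $n$ grows, a single smooth isotopy class can contain arbitrarily many deformation classes.
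\end{abstract}

\medskip

{\bf MSC-2020 classification:} Primary 53A20, Secondary 53C42, 14P25, 57R52

\medskip

{\it \hskip2.6in L'habit ne fait pas le moine.}

{\hskip3.5in - Proverbe fran\c{c}ais}

\tableofcontents

\section*{Introduction}

A smooth hypersurface in $\R P^n$ is hyperbolic of signature $(p,q)$, where $p+q=n-1$, if its second fundamental form has this signature at every point. Nonsingular real quadrics are the basic examples. For definite signature and $n\ge3$, a closed connected hypersurface of this kind bounds a convex body, and so can be deformed to an ellipsoid. In \cite{Ar1} (see also \cite[Problem 1987-4]{Ar2}), V.~Arnold proposed several conjectures that extend the elementary theory of convex hypersurfaces to the other signatures. According to one of them, a closed connected hyperbolic hypersurface separates a $p$-plane from a $q$-plane; it was studied by A.~Khovanskii and D.~Novikov \cite{KN1,KN2}. According to another, the hypersurfaces of a given signature form a {\it connected} space, that is, each of them can be deformed to a quadric through hyperbolic hypersurfaces.

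We disprove the connectedness conjecture in all signatures $(k,k)$ with $k\ge2$. For odd $k$ we find infinitely many deformation classes. They can be represented by hypersurfaces that separate two $k$-planes and differ from a quadric only near a submanifold of codimension $2$ in it (Theorem \ref{t2}). In fact, hyperbolicity restricts the topology very little: every closed connected hypersurface of a Euclidean space is a direct factor of a hyperbolic one, and every finitely presented group is a direct factor of the fundamental group of a hyperbolic hypersurface in $\R P^{15}$ (Theorem \ref{t3}). Nor does the topology of the embedding determine the deformation class: an isotopy class may split into arbitrarily many deformation classes (Theorem \ref{t4}).

Our hypersurfaces are preimages under a quadratic map $\pi$ from $\R P^{2k+1}$ to a Euclidean ball. This map comes from the work of D.~Ferus, H.~Karcher, and H.~F.~M\"unzner \cite{FKM}, whose isoparametric hypersurfaces are the preimages of concentric spheres. M.~Radeschi \cite{Ra} studied its fibers and used it to pull back Riemannian foliations. The principal curvatures of the isoparametric examples are well known, and the bare disconnectedness in Theorem \ref{t2} requires only these classical examples; we are not aware that this has been pointed out. The new fact behind the stronger statements is that the preimage of an {\it arbitrary} hypersurface transversal to the boundary of the ball is hyperbolic, and even has constant Gauss--Kronecker curvature (Theorem \ref{t1}). For $k=1$ this is the classical flatness of Hopf tori, see \cite{Pi}. Preimages under the Hopf map $S^7\to S^4$ were used, for another purpose, by R.~Miyaoka and T.~Ozawa \cite{MO}. Theorem \ref{t4} should be compared with the work of Q.-M.~Wang \cite{Wa}, who found isoparametric families in spheres that are isotopic but not congruent. Here we need isotopies of the projective space, and an invariant that survives all hyperbolic deformations.

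Two observations underlie the proofs. First, the second fundamental form of $\pi^{-1}(N)$ is a sum of two terms. One is that of a quadric, the preimage of the tangent hyperplane to $N$. The other comes from the curvature of $N$ and can be arbitrarily large, but the Clifford relations make it nilpotent with respect to the first, so that it does not change the determinant. Second, the second fundamental form splits the tangent bundle into a positive and a negative part, and the Pontryagin classes of these parts are deformation invariants. They separate more examples than there are isotopy classes available.

Our construction does not decide the conjecture for surfaces in $\R P^3$, nor in even dimensions $n\ge6$; see Section \ref{sec-open}.

Section \ref{sec-mr} contains the definitions, the construction, and the statements. Section \ref{sec-aux} collects the algebraic and topological lemmas. The theorems are proved in Sections \ref{sec-t1}--\ref{sec-t4}. In Section \ref{sec-cr} we give a few more examples and list the cases that remain open.

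\section{Main results}\label{sec-mr}

All manifolds and maps are $C^\infty$, and all hypersurfaces are embedded. For $X\subset\R P^n$ we denote by $\widetilde X$ its preimage in the unit sphere $S^n$.

\subsection{Hyperbolic hypersurfaces}

Let $M\subset\R P^n$ be a hypersurface given in an affine chart by an equation $f=0$ with $df\ne0$. The restriction of the Hessian of $f$ to $T_xM$ is the {\it second fundamental form} of $M$ at $x$. Up to a nonzero factor, it depends neither on $f$ nor on the chart, and it coincides with the second fundamental form for the round metric. We call $M$ {\it hyperbolic of signature} $(p,q)$, $p+q=n-1$, if at every point this form is nondegenerate of signature $(p,q)$ or $(q,p)$.

Denote by $\Hyp(p,q)$ the space of closed connected hypersurfaces with this property. Two of them are {\it deformation equivalent} if they are joined by a smooth one-parameter family in $\Hyp(p,q)$. Hyperbolicity is an open condition, so the deformation classes are the connected components of $\Hyp(p,q)$. Two hypersurfaces are {\it isotopic} if one is taken to the other by a smooth isotopy of $\R P^n$. Deformation equivalent hypersurfaces are isotopic.

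From now on $k\ge1$, $l=k+1$, and $n=2l-1=2k+1$. We write the vectors of $\R^{2l}$ as $x=(u,v)$ with $u,v\in\R^l$. The quadric
$$Q=\{|u|^2=|v|^2\}\subset\R P^n$$
belongs to $\Hyp(k,k)$ and separates the $k$-planes $\Lambda_+=\{v=0\}$ and $\Lambda_-=\{u=0\}$.

\subsection{The construction}\label{sec-constr}

Let $m\ge1$, and let $E_1,\dots,E_{m-1}$ be skew-symmetric operators on $\R^l$ such that
$$E_i^2=-1,\qquad E_iE_j=-E_jE_i\quad\text{for } i\ne j .$$
By the Hurwitz--Radon theorem, such operators exist for every $m$ as soon as $l$ is divisible by a sufficiently large power of $2$. We mostly use three cases:
\begin{itemize}
\item $m=1$ and any $l$, with no operators;
\item $m=2$ and $l$ even, with $E_1$ the multiplication by $i$ in $\C^{l/2}$;
\item $m=4$ and $l$ divisible by $4$, with $E_1,E_2,E_3$ the multiplications by the imaginary units in $\HH^{l/4}$.
\end{itemize}
Put
$$P_0(u,v)=(u,-v),\quad P_1(u,v)=(v,u),\quad P_{i+1}(u,v)=(-E_iv,E_iu),$$
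and $P_a=\sum_{i=0}^ma_iP_i$ for $a\in\R^{m+1}$. The operators $P_a$ are symmetric and satisfy
\begin{equation}\label{e-cl}
P_aP_{a'}+P_{a'}P_a=2\la a,a'\ra ,
\end{equation}
that is, $P_0,\dots,P_m$ is a {\it Clifford system} in the sense of \cite{FKM}. The associated {\it Clifford map} is
$$\pi:\R P^n\to\R^{m+1},\qquad \pi([x])=\frac{1}{|x|^2}\big(\la P_0x,x\ra,\dots,\la P_mx,x\ra\big).$$
Explicitly,
\begin{equation}\label{e-pi}
\pi([u:v])=\frac{\big(|u|^2-|v|^2,\ 2\la u,v\ra,\ 2\la E_1u,v\ra,\ \dots,\ 2\la E_{m-1}u,v\ra\big)}{|u|^2+|v|^2}.
\end{equation}
Its image lies in the closed unit ball $D\subset\R^{m+1}$ (Lemma \ref{l-fib}). We put $Z=\pi^{-1}(0)$.

\begin{theorem}\label{t1}
Let $N\subset\R^{m+1}$ be a hypersurface without boundary which is a closed subset of $\R^{m+1}$ and is transversal to the sphere $\partial D$. Then $M=\pi^{-1}(N)$, if non-empty, is a closed hyperbolic hypersurface of signature $(k,k)$. In the round metric, the product of the principal curvatures of $M$ equals $(-1)^k$ at every point.
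\end{theorem}

No condition is imposed on the curvature of $N$, and the transversality condition is void if $N\subset\Int D$.

\begin{example}\label{ex1}
{\rm The preimage of the hyperplane $\{y_0=0\}$ is the quadric $Q$. The preimages of the spheres $\{|y|=\mathrm{const}\}$ in $\Int D$ are the isoparametric hypersurfaces of \cite{FKM}. For $m=1$, the circle of radius $1/2$ gives the quartic
$$4(|u|^2-|v|^2)^2+16\la u,v\ra^2=(|u|^2+|v|^2)^2 .$$}
\end{example}

\subsection{Deformation classes}

\begin{theorem}\label{t2}
(1) The space $\Hyp(k,k)$ is disconnected for every $k\ge2$.

(2) If $k\ge3$ is odd, then $\Hyp(k,k)$ has infinitely many connected components. More precisely, $Q$ contains a closed submanifold $Z$ of codimension $2$ with the following property. For every neighborhood $U$ of $Z$ in $\R P^n$ and every $g\ge1$, there is a hypersurface $M\in\Hyp(k,k)$ that coincides with $Q$ outside $U$, separates $\Lambda_+$ from $\Lambda_-$, and has first Betti number at least $2g$.
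\end{theorem}

\begin{theorem}\label{t3}
(1) Consider a Clifford system with $l\ge m+2$. For every closed connected hypersurface $N\subset\R^{m+1}$, the manifold $N\times Z$ is diffeomorphic to a hypersurface in $\Hyp(k,k)$.

(2) Let $k\ge7$ and $k\equiv3\bmod4$. For every finitely presented group $G$, there is a hypersurface in $\Hyp(k,k)$ with fundamental group $G\times\Z/2$.
\end{theorem}

The classes in Theorems \ref{t2} and \ref{t3} are distinguished by their topology. The next statement shows that there are further invariants.

\begin{theorem}\label{t4}
Let $n=2k+1=8r-1$ with $r\ge3$. Then $\Hyp(k,k)$ contains more than $n/10^5$ hypersurfaces that are pairwise isotopic and pairwise not deformation equivalent.
\end{theorem}

The hypersurfaces in Theorems \ref{t2}--\ref{t4} all come from Theorem \ref{t1}. Thus, they all have the same constant Gauss--Kronecker curvature as $Q$.

\section{Quadratic forms, frame fields, and Clifford maps}\label{sec-aux}

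\subsection{Auxiliary statements}

\begin{lemma}\label{l-nil}
Let $B$ be a nondegenerate symmetric bilinear form on a finite-dimensional real vector space $T$. Let $W\subset T$ be a subspace on which $B$ vanishes, and $W^\perp$ its $B$-orthogonal complement. Let $C$ be a symmetric bilinear form on $T$ with $C(\xi,\cdot)=0$ for all $\xi\in W^\perp$. Then the determinant of $B+tC$ in a fixed basis does not depend on $t\in\R$. In particular, all these forms are nondegenerate and have the signature of $B$.
\end{lemma}

{\bf Proof.} Define $S:T\to T$ by $C(\xi,\eta)=B(S\xi,\eta)$. The operator $S$ vanishes on $W^\perp$. Since $C$ is symmetric, the image of $S$ lies in $(W^\perp)^\perp=W\subset W^\perp$. Hence $S^2=0$ and $\det(1+tS)=1$.
\proofend

A real vector bundle with a nondegenerate quadratic form is the direct sum of a subbundle on which the form is positive and one on which it is negative. We call them the {\it positive} and {\it negative parts}. Any two positive parts are isomorphic, by projection along a negative part. Their isomorphism class is additive under orthogonal sums and is unchanged by a homotopy through nondegenerate forms.

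For $M\in\Hyp(p,q)$, the hypersurface $\widetilde M\subset S^n$ is two-sided. A coorientation makes its second fundamental form a nondegenerate quadratic form on $T\widetilde M$. We denote its positive and negative parts by $T^+$ and $T^-$.

\begin{lemma}\label{l-inv}
Suppose that $\widetilde M$ is connected and $H^4(\widetilde M;\Z)\simeq\Z$. Then the absolute value $d(M)$ of the Pontryagin class $p_1(T^+)\in H^4(\widetilde M;\Z)$ does not depend on the coorientation and is a deformation invariant of $M$.
\end{lemma}

{\bf Proof.} Reversing the coorientation exchanges $T^+$ and $T^-$. The bundle $T\widetilde M$ is stably trivial and $H^4(\widetilde M;\Z)$ has no torsion, so $p_1(T^-)=-p_1(T^+)$.

A deformation $M_t$ is induced by an isotopy of $\R P^n$, which lifts to $S^n$. Pulling back the second fundamental forms of the $\widetilde M_t$, we get a homotopy of nondegenerate forms on $T\widetilde M_0$. It preserves the isomorphism class of $T^+$.
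\proofend

\begin{lemma}\label{l-fr}
Let $l\ge12$ be even. Then there are at most $6144$ homotopy classes of fields of orthonormal tangent $3$-frames on $\R P^{l-1}$.
\end{lemma}

{\bf Proof.} Such fields are the sections of a bundle whose fiber is the Stiefel manifold $V=V_3(\R^{l-1})$. The fiber is simply connected, and the structure group is connected, since $\R P^{l-1}$ is orientable. Hence the groups $\pi_i(V)$ form constant coefficient systems. By obstruction theory \cite[Part III]{St}, the global sections that are homotopic to a given one over the $(i-1)$-skeleton fall into at most $|H^i(\R P^{l-1};\pi_i(V))|$ homotopy classes over the $i$-skeleton. So the number in question is at most
\begin{equation}\label{e-obs}
\prod_{i=1}^{l-1}\big|H^i(\R P^{l-1};\pi_i(V))\big| .
\end{equation}

The fibrations $V_2(\R^{l-2})\to V\to S^{l-2}$ and $S^{l-4}\to V_2(\R^{l-2})\to S^{l-3}$ give a filtration of $\pi_i(V)$ whose three quotients are subquotients of $\pi_i(S^{l-4})$, $\pi_i(S^{l-3})$, and $\pi_i(S^{l-2})$. For $i\le l-1$ these groups are stable, and the stable stems in degrees $0,1,2,3$ are $\Z$, $\Z/2$, $\Z/2$, $\Z/24$. It follows that
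\begin{itemize}
\item $\pi_i(V)=0$ for $i<l-4$;
\item $\pi_{l-4}(V)$, $\pi_{l-3}(V)$, $\pi_{l-2}(V)$ are generated by at most $1$, $2$, $3$ elements, respectively;
\item $|\pi_{l-1}(V)|\le24\cdot2\cdot2=96$.
\end{itemize}
For an abelian group $\Gamma$ and $0<i<l-1$, the group $H^i(\R P^{l-1};\Gamma)$ is the kernel or the cokernel of the multiplication by $2$ in $\Gamma$, while $H^{l-1}(\R P^{l-1};\Gamma)=\Gamma$. Thus, (\ref{e-obs}) is at most $2\cdot4\cdot8\cdot96=6144$.
\proofend

\subsection{Properties of Clifford maps}

\begin{lemma}\label{l-cl}
Let $\nu\in\R^{m+1}$ be a unit vector.

(1) The operator $P_\nu$ has eigenvalues $1$ and $-1$, each of multiplicity $l$.

(2) Let $a\perp\nu$, and let $x\in\R^{2l}$ be a unit vector. Put $c=\la P_\nu x,x\ra$, $b=\la P_ax,x\ra$, and $z=(P_a-b)x$. Then
$$\la(P_\nu+c)z,z\ra=0 .$$
\end{lemma}

{\bf Proof.} (1) We have $P_\nu^2=1$. For a unit vector $a\perp\nu$, the invertible operator $P_a$ anticommutes with $P_\nu$, and so exchanges its two eigenspaces.

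(2) By (\ref{e-cl}), the operator $P_\nu P_a$ is skew-symmetric, and $P_aP_\nu P_a=-|a|^2P_\nu$. Hence
$$\la P_\nu z,z\ra=\la P_aP_\nu P_ax,x\ra-2b\la P_\nu P_ax,x\ra+b^2c=c\,(b^2-|a|^2).$$
On the other hand, $\la z,z\ra=|a|^2-b^2$.
\proofend

The description of the fibers of $\pi$ is known (see \cite{FKM,Ra}). We include the short proof.

\begin{lemma}\label{l-fib}
(1) The image of $\pi$ lies in $D$. The fiber over $y\in\partial D$ is the projectivization of $\Ker(P_y-1)$, which is a $k$-plane.

(2) Let $l\ge m+2$. Then $\widetilde Z$ is an $S^{l-m-1}$-bundle over $S^{l-1}$; in particular, $Z$ is non-empty and connected. Over $\Int D$, the map $\pi$ is a trivial smooth bundle with fiber $Z$. The preimage of any compact connected subset of $D$ is connected.
\end{lemma}

{\bf Proof.} (1) For unit vectors $a$ and $x$ we have $\la a,\pi([x])\ra=\la P_ax,x\ra\le1$, with equality if and only if $P_ax=x$.

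(2) By (\ref{e-pi}), the set $\widetilde Z$ consists of the pairs $(u,v)$ such that $|u|^2=|v|^2=1/2$ and $v$ is orthogonal to $u,E_1u,\dots,E_{m-1}u$. These $m$ vectors are nonzero and pairwise orthogonal, which gives the first claim.

If $d\pi$ is not surjective at $[x]$, then $[x]$ is a critical point of the function $\la a,\pi\ra$ for some unit vector $a$. Then $x$ is an eigenvector of $P_a$, so $\la a,\pi([x])\ra=\pm1$ and $\pi([x])\in\partial D$. Thus, over $\Int D$ the map $\pi$ is a proper submersion. By Ehresmann's theorem it is a bundle, and the bundle is trivial because the base is contractible.

Finally, $\pi$ is a closed map onto $D$ with connected fibers, which gives the last claim.
\proofend

\section{Proof of Theorem \ref{t1}}\label{sec-t1}

Fix a unit vector $x$ with $y=\pi([x])\in N$. Let $\varphi=0$ be a local equation of $N$ such that $\nu=\nabla\varphi(y)$ is a unit vector, and put
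$$c=\la\nu,y\ra=\la P_\nu x,x\ra .$$
We have $|c|<1$. Indeed, $|y|\le1$, so the equality $|c|=1$ would mean that $y=\pm\nu$, that is, that $N$ is tangent to $\partial D$ at $y$.

Put
$$A=P_\nu-c,\qquad B(\xi,\eta)=\la A\xi,\eta\ra .$$
By Lemma \ref{l-cl}(1), the form $B$ on $\R^{2l}$ has signature $(l,l)$, and
\begin{equation}\label{e-A}
A^{-1}=\frac{P_\nu+c}{1-c^2},\quad \det A=(c^2-1)^l,\quad \la Ax,x\ra=0,\quad |Ax|^2=1-c^2 .
\end{equation}

\subsection{The second fundamental form}

We use the affine chart $\xi\mapsto[x+\xi]$, where $\xi\perp x$. Define a linear map $L$ from this chart to $\R^{m+1}$ by $\la a,L\xi\ra=\la P_ax,\xi\ra$. For every $a\in\R^{m+1}$,
\begin{align*}
\la a,\pi([x+\xi])\ra&=\frac{\la a,y\ra+2\la P_ax,\xi\ra+\la P_a\xi,\xi\ra}{1+|\xi|^2}\\
&=\la a,y\ra+2\la a,L\xi\ra+\la P_a\xi,\xi\ra-\la a,y\ra|\xi|^2+O(|\xi|^3).
\end{align*}
Since $\la\nu,L\xi\ra=\la Ax,\xi\ra$, this gives
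\begin{equation}\label{e-exp}
\varphi(\pi([x+\xi]))=2\la Ax,\xi\ra+B(\xi,\xi)+C(\xi,\xi)+O(|\xi|^3),
\end{equation}
where
$$C(\xi,\eta)=2\,d^2\varphi_y(L\xi,L\eta).$$
As $Ax\ne0$, the compact set $M$ is a smooth hypersurface. Its tangent space at $[x]$ is
$$T=\{\xi\ :\ \xi\perp x,\ \xi\perp Ax\},$$
and its second fundamental form is proportional to $(B+C)|_T$.

By (\ref{e-A}), the vector $x$ is $B$-isotropic, and its $B$-orthogonal complement is $\R x\oplus T$. Hence $B|_T$ is nondegenerate of signature $(l-1,l-1)=(k,k)$.

\begin{lemma}\label{l-main}
All the forms $(B+tC)|_T$, $t\in\R$, have the same determinant and the signature $(k,k)$.
\end{lemma}

{\bf Proof.} For $a\perp\nu$, put
$$z_a=(P_a-\la a,y\ra)x,\qquad w_a=A^{-1}z_a .$$
We have $B(w_a,x)=\la z_a,x\ra=0$, so $w_a\in\R x\oplus T$. Let $w'_a$ be the component of $w_a$ in $T$. It depends linearly on $a$, so these vectors form a subspace $W\subset T$.

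Since $x$ is $B$-orthogonal to $\R x\oplus T$, relations (\ref{e-A}) and Lemma \ref{l-cl}(2) give
$$B(w'_a,w'_a)=B(w_a,w_a)=\frac{\la(P_\nu+c)z_a,z_a\ra}{1-c^2}=0 .$$
Thus, $B$ vanishes on $W$.

For $\xi\in T$ we have $\la\nu,L\xi\ra=\la Ax,\xi\ra=0$ and
$$\la a,L\xi\ra=\la z_a,\xi\ra=B(w'_a,\xi)\qquad\text{for all } a\perp\nu .$$
Therefore, if $\xi\in T$ is $B$-orthogonal to $W$, then $L\xi=0$, and $C(\xi,\cdot)=0$. Now Lemma \ref{l-nil} applies.
\proofend

Lemma \ref{l-main} with $t=1$ shows that $M$ is hyperbolic of signature $(k,k)$.

\subsection{The curvature}

At its center, our chart agrees to second order with normal coordinates of the round metric. By (\ref{e-exp}), the metric second fundamental form is $\pm(B+C)|_T/|Ax|$. Since $\dim T=2k$, Lemma \ref{l-main} shows that the product of the principal curvatures equals
$$\frac{\det(B|_T)}{(1-c^2)^k},$$
the determinant being taken in an orthonormal basis.

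The vectors $x$ and $e=Ax/|Ax|$ form an orthonormal basis of the Euclidean orthogonal complement of $T$. They satisfy $\la A^{-1}e,e\ra=0$ and $\la A^{-1}e,x\ra=(1-c^2)^{-1/2}$. Jacobi's formula for complementary minors gives
$$\det(B|_T)=\det A\cdot\det\begin{pmatrix}\la A^{-1}x,x\ra&\la A^{-1}e,x\ra\\ \la A^{-1}e,x\ra&0\end{pmatrix}
=(c^2-1)^{l-1}.$$
As $l-1=k$, the product of the principal curvatures is $(-1)^k$.
\proofend

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{sec-t23}

{\bf Proof of Theorem \ref{t3}.} (1) After a homothety we may assume that $N\subset\Int D$. By Lemma \ref{l-fib}(2), the preimage $\pi^{-1}(N)$ is connected and diffeomorphic to $N\times Z$. By Theorem \ref{t1}, it belongs to $\Hyp(k,k)$.

(2) Here $l\ge8$ is divisible by $4$, so we can take $m=4$. Then $\widetilde Z$ is an $S^{l-5}$-bundle over $S^{l-1}$. It is simply connected, and hence $\pi_1(Z)=\Z/2$.

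It remains to recall the standard construction of a closed connected hypersurface in $\R^5$ with fundamental group $G$. Take a finite connected $2$-dimensional simplicial complex $K$ with $\pi_1(K)=G$ and embed it in $\R^5$ by general position. Let $\Omega$ be a smooth regular neighborhood of $K$, and $N=\partial\Omega$. Then $N$ is a deformation retract of $\Omega\setminus K$. Since $K$ has codimension $3$, the latter set is connected and $\pi_1(\Omega\setminus K)=\pi_1(\Omega)=G$. Now apply part (1).
\proofend

{\bf Proof of Theorem \ref{t2}.} (1) Take $m=1$; we have $l\ge3=m+2$. By Theorem \ref{t3}(1), the space $\Hyp(k,k)$ contains a hypersurface diffeomorphic to $S^1\times Z$, for instance the quartic of Example \ref{ex1}. Its fundamental group is infinite. The quadric $Q$ is doubly covered by $S^k\times S^k$, so $\pi_1(Q)=\Z/2$. The two hypersurfaces are not deformation equivalent.

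(2) Now $l\ge4$ is even, and we take $m=2$. The quadric $Q$ is the preimage of the plane $\Pi=\{y_0=0\}\subset\R^3$, and $Z=\pi^{-1}(0)$ is a closed submanifold of codimension $2$ in $Q$. By compactness, there is $\eps\in(0,1)$ such that $U$ contains the preimage of the ball $D_\eps=\{|y|\le\eps\}$.

Let $N\subset\R^3$ be the surface obtained from $\Pi$ by adding $g$ handles inside $D_\eps$, and put $M=\pi^{-1}(N)$. The surface $N$ is transversal to $\partial D$, and $N\cap D$ is connected. By Theorem \ref{t1} and Lemma \ref{l-fib}(2), we have $M\in\Hyp(k,k)$. Clearly, $M$ coincides with $Q$ outside $U$. Since $N$ separates the points $(\pm1,0,0)$, the hypersurface $M$ separates their fibers $\Lambda_\pm$.

The group $H_1(N;\Z)\simeq\Z^{2g}$ is generated by loops lying in $\Int D$. The map $\pi$ has a section over $\Int D$, so these loops lift to loops in $M$. Hence $\pi_*:H_1(M;\Z)\to H_1(N;\Z)$ is onto, and $b_1(M)\ge2g$. The first Betti number is constant on each deformation class, so there are infinitely many classes.
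\proofend

\section{Proof of Theorem \ref{t4}}\label{sec-t4}

We have $l=4r\ge12$. Identify $\R^l$ with $\HH^r$. For an integer $s$ with $r/2\le s\le r$, let $E_1,E_2,E_3$ act by the left multiplications by ${\bf i},{\bf j},{\bf k}$ on the first $s$ quaternionic coordinates, and by $-{\bf i},-{\bf j},-{\bf k}$ on the remaining $r-s$ ones. This defines a Clifford system with $m=4$. Denote its Clifford map by $\pi_s$, and put
$$Z_s=\pi_s^{-1}(0),\qquad M_s=\pi_s^{-1}(\{|y|=1/2\}).$$
By Theorem \ref{t1} and Lemma \ref{l-fib}(2), we have $M_s\in\Hyp(k,k)$ and $\widetilde M_s\simeq S^4\times\widetilde Z_s$.

The manifold $\widetilde Z_s$ is an $S^{l-5}$-bundle over $S^{l-1}$, and so it is $6$-connected. Therefore $\widetilde M_s$ is simply connected, and the map
$$\nu:\widetilde M_s\to S^4,\qquad \nu(x)=2\pi_s([x]),$$
induces an isomorphism on $H^4(\,\cdot\,;\Z)$. In particular, the invariant $d(M_s)$ of Lemma \ref{l-inv} is defined.

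\begin{lemma}\label{l-p1}
One has $d(M_s)=2(2s-r)$.
\end{lemma}

{\bf Proof.} Apply the computation of Section \ref{sec-t1} at all points $x\in\widetilde M_s$ at once, with the global equation $\varphi(y)=|y|^2-1/4$. The unit normal used there is then $\nu(x)$, and $c=1/2$. The spaces $T$ form the bundle $T\widetilde M_s$, and the forms $B$ and $C$ depend continuously on $x$. Choose the coorientation for which the second fundamental form is a positive multiple of $(B+C)|_T$. By Lemma \ref{l-main}, the bundle $T^+$ is isomorphic to the positive part of $B|_T$.

The $B$-orthogonal complement of $T$ in $\R^{2l}$ has signature $(1,1)$. Its positive part is a real line bundle, which is trivial because $\widetilde M_s$ is simply connected. The positive part of $B$ on the whole of $\R^{2l}$ is $\Ker(P_{\nu(x)}-1)$. Hence
$$T^+\oplus\underline{\R}\simeq\nu^*F_s,$$
where $F_s$ is the bundle over $S^4$ with fiber $\Ker(P_a-1)$ at $a$.

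Our Clifford system is a direct sum of $r$ systems on $\HH\oplus\HH$. For each of the first $s$ summands, formula (\ref{e-pi}) on the unit sphere reads
$$(u,v)\mapsto(|u|^2-|v|^2,\ 2v\bar u)\in\R\oplus\HH .$$
This is the Hopf map $S^7\to S^4$. By Lemma \ref{l-fib}(1), such a summand contributes to $F_s$ the tautological quaternionic line bundle $\gamma$ of $S^4=\HH P^1$. Each of the other summands contributes $\sigma^*\gamma$, where
$$\sigma(a_0,\dots,a_4)=(a_0,a_1,-a_2,-a_3,-a_4)$$
has degree $-1$ on $S^4$. Thus, $p_1(F_s)=(2s-r)\,p_1(\gamma)$. It remains to recall that $p_1(\gamma)$ is twice a generator of $H^4(S^4;\Z)$, see \cite[\S20]{MS}.
\proofend

\begin{lemma}\label{l-iso}
The hypersurfaces $M_s$ belong to at most $6144$ isotopy classes.
\end{lemma}

{\bf Proof.} A field $e$ of orthonormal tangent $3$-frames on $\R P^{l-1}$ is a triple of odd maps $e_1,e_2,e_3:S^{l-1}\to\R^l$ such that the vectors $u,e_1(u),e_2(u),e_3(u)$ are orthonormal for every $u$. It defines a closed submanifold
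$$Z(e)=\big\{[u:v]\ :\ |u|=|v|=1,\ \ v\perp u,\,e_1(u),\,e_2(u),\,e_3(u)\big\}\subset\R P^n .$$
For the field $e_i(u)=E_iu$ we get $Z(e)=Z_s$.

Two homotopic fields are joined by a smooth homotopy $e^t$. Then $Z(e^t)$ is a smooth family of closed submanifolds, and so it is induced by an isotopy of $\R P^n$. By Lemma \ref{l-fr}, the submanifolds $Z_s$ belong to at most $6144$ isotopy classes.

By Lemma \ref{l-fib}(2), the hypersurface $M_s$ is the boundary of a closed tubular neighborhood of $Z_s$. Closed tubular neighborhoods of a closed submanifold are unique up to an ambient isotopy \cite[Chapters 4 and 8]{Hi}. Hence $M_s$ and $M_{s'}$ are isotopic whenever $Z_s$ and $Z_{s'}$ are.
\proofend

There are more than $r/2$ values of $s$. By Lemmas \ref{l-inv} and \ref{l-p1}, the hypersurfaces $M_s$ are pairwise not deformation equivalent. By Lemma \ref{l-iso}, some isotopy class contains more than
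$$\frac{r}{2\cdot6144}=\frac{n+1}{98304}>\frac{n}{10^5}$$
of them. This proves Theorem \ref{t4}.

\section{Concluding remarks}\label{sec-cr}

\subsection{Examples}

{\it Hopf maps.} Theorem \ref{t1} also applies when $l=m=2$, $4$, or $8$. Then $\pi$ is the projective Hopf fibration $\R P^{2l-1}\to\partial D=S^l$. Every closed hypersurface $N'\subset S^l$ is cut out transversally by a hypersurface of $\R^{l+1}$, and the fibration is trivial over the complement of a point. So the preimage of $N'$ is a hyperbolic hypersurface diffeomorphic to $N'\times\R P^{l-1}$. For instance, $N'\times\R P^3$ is realized in $\Hyp(3,3)$ for every closed connected $3$-manifold $N'$ that embeds in $S^4$.

\medskip

{\it Algebraic models.} Each hypersurface in Theorems \ref{t2}--\ref{t4} is the regular zero set of a smooth function on $\R P^n$. Such a function can be $C^2$-approximated by functions $F(x)/|x|^{2d}$, where $F$ is a form of degree $2d$ with nonsingular complex zero set. Hence every deformation class constructed above contains the real part of a nonsingular real algebraic hypersurface.

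\medskip

{\it Dimension four.} Another classical example shows that $\Hyp(2,1)$ is disconnected. By \'E.~Cartan \cite{Ca}, the tube of radius $\theta\in(0,\frac{\pi}{3})$ around the Veronese surface in $S^4$ has, for a suitable coorientation, principal curvatures $\cot\theta$, $\cot(\theta+\frac{\pi}{3})$, $\cot(\theta+\frac{2\pi}{3})$. The antipodal map takes it to the tube of radius $\frac{\pi}{3}-\theta$. So, for $\theta<\frac{\pi}{6}$, the tube projects injectively onto a hypersurface in $\Hyp(2,1)$. Every loop on this hypersurface is contractible in $\R P^4$, whereas the quadric of the same signature contains a line.

\subsection{Cases that remain open}\label{sec-open}

For $k=1$, the connected surfaces given by Theorem \ref{t1} are the Hopf tori over simple closed curves in $S^2$. All such curves are isotopic, so all these tori are deformation equivalent to the quadric. Thus, we do not know whether the space of hyperbolic surfaces in $\R P^3$ is connected. We also have no counterexample in even dimensions $n\ge6$.

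For even $k$, a Clifford system on $\R^{2k+2}$ has $m=1$, and we do not know whether $\Hyp(k,k)$ has infinitely many components. Finally, the hypersurfaces of Theorem \ref{t4} are not diffeomorphic to the quadric. We do not know whether a hyperbolic hypersurface isotopic to a quadric must be deformation equivalent to it.

\end{document}
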